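\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}

\title[Log Fano blow-ups and Cartan matrices]{Characterization of log Fano
blow-ups of toric varieties via Cartan matrices}
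\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a generalized Cartan matrix to the blow-up of a toric variety along
suitable pairs of hypersurfaces in opposite boundary divisors. Every generalized
Cartan matrix occurs. In any dimension and characteristic, the blow-up is of Fano
type exactly when the matrix is of finite type. As applications, we decide finite
generation of the Cox ring for generic centers, and we answer the question of
Schwede and Smith on globally F-regular type for these varieties. A
non-symmetrizable matrix gives a smooth rational threefold with a divisor of
transcendental numerical dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field $k$ is algebraically closed, and its characteristic is arbitrary
unless we say otherwise. Hwang and Park \cite{HP} showed that the Zariski
decomposition of $-K_X$ decides whether a smooth surface $X$ carries a klt, or a
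weak lc, del Pezzo boundary. Their criterion does not depend on the
characteristic, and they applied it to Cox rings and to global F-regularity. In
higher dimension, Zariski decompositions are not available. In this paper, we give
an explicit criterion for a class of rational varieties of arbitrary dimension.

Let $N$ be a lattice of rank $d$, let $M$ be its dual, and let $T=\Spec k[M]$. We
regard elements of $N$ as linear functions on $M_\R$.

\begin{definition}\label{datum}
A \emph{symmetric datum} consists of pairwise non-proportional primitive vectors
$n_1,\dots,n_r\in N$ and centrally symmetric lattice polytopes
$Q_i\subset n_i^\perp$ of positive dimension, such that each pair $i\neq j$
satisfies one of the following.
\begin{itemize}
\item[(T)] The minimum of $n_j$ on $Q_i$ is attained at a single point, and so is
the minimum of $n_i$ on $Q_j$.
\item[(O)] The function $n_j$ is constant on $Q_i$, the function $n_i$ is constant
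on $Q_j$, and $Q_i$ is not a translate of $Q_j$.
\end{itemize}
Its \emph{Cartan matrix} $C=(c_{ij})$ is given by $c_{ii}=2$ and
$$c_{ij}=-\Big(\max_{Q_i}n_j-\min_{Q_i}n_j\Big)\qquad(i\neq j).$$
\end{definition}

The center of $Q_i$ need not be the origin. The matrix $C$ is a generalized Cartan
matrix. Every generalized Cartan matrix, symmetrizable or not, is obtained in this
way (Example \ref{all}).

A \emph{parameter} is a tuple $h=(h_i^+,h_i^-)_{1\le i\le r}$ of irreducible
Laurent polynomials such that $h_i^\pm$ has Newton polytope $Q_i$. Fix a smooth
projective toric variety $Y\supset T$ on which the $2r$ vectors $\pm n_i$
correspond to pairwise disjoint boundary divisors $D_i^\pm$. The open orbit of
$D_i^\pm$ is $\Spec k[n_i^\perp\cap M]$. Let $Z_i^\pm\subset D_i^\pm$ be the
closure of the hypersurface $h_i^\pm=0$ in this orbit. We call the blow-up $X(h)$
of $Y$ along all the $Z_i^\pm$ a \emph{symmetric blow-up}.

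Our main theorem is the following (see Section \ref{prelim} for the terminology).

\begin{theorem}\label{main}
For a symmetric blow-up $X$ with Cartan matrix $C$, the following are equivalent.
\begin{enumerate}
\item $C$ is of finite type, i.e., a direct sum of Cartan matrices of types
$A$--$G$.
\item $(X,\Delta)$ is a klt Fano pair for some effective $\Q$-divisor $\Delta$.
\item $(X,\Delta)$ is a weak lc Fano pair for some effective $\Q$-divisor $\Delta$.
\item $-K_X$ is big.
\end{enumerate}
\end{theorem}

No generality assumption is made on $h$, and the centers may be singular or
irrational. The proof uses neither the minimal model program nor resolution of
singularities in positive characteristic. The boundary in (2) is constructed from
the longest element of the Weyl group.

To describe the effective divisors, let $\alpha_i\in\Z^r$ be the $i$-th row of $C$.
The Weyl group $W$ is generated by the reflections
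$\sigma_i(\lambda)=\lambda-\lambda_i\alpha_i$ of $\Z^r$. There is a homomorphism
$\lambda\colon\Cl(X)\to\Z^r$ which sends the two exceptional divisors over
$Z_i^\pm$ to the $i$-th basis vector and kills the strict transforms of the toric
divisors. Let $\Lambda(h)$ be the image of the effective classes. Generic
parameters are defined in Section \ref{cox_s}; over an uncountable field, a very
general parameter is generic.

\begin{theorem}\label{cox}
If $h$ is generic, then $\Lambda(h)=W\cdot\Z_{\ge0}^r$, the set of lattice points
of the Tits cone. If moreover $k$ has characteristic zero, then the Cox ring of
$X(h)$ is finitely generated if and only if $C$ is of finite type.
\end{theorem}

On a surface, the reflections preserve the intersection form. Already on a
threefold, they need not preserve any nondegenerate quadratic form, and this is
visible in the volume function.

\begin{theorem}\label{three}
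There are a smooth complex threefold $X$ which is a symmetric blow-up and a
pseudo-effective $\R$-divisor $D$ on $X$ with the following property. For every
ample divisor $A$, the ratio $\vol(D+tA)/t^{3-\nu}$ lies between two positive
constants for all small $t>0$, where $\nu=1.38\ldots$ is transcendental.
\end{theorem}

Lesieutre \cite{Les} found a divisor with $\nu=3/2$ on a Calabi--Yau threefold. We
use his method of comparing volumes along the orbit of a linear map.

Our motivation was the following question.

\begin{question}[{\cite[Question 7.1]{SS}}]\label{q}
Is every projective variety of globally F-regular type of Fano type?
\end{question}

The answer is yes for surfaces (\cite{HP}, \cite{GT}, \cite{Ok}), for Mori dream
spaces (\cite{GOST}), and for smooth threefolds with nef anticanonical divisor
(\cite{CKT}). It is also yes when the F-signatures of the cones over the reductions
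are bounded away from zero (\cite{AA}). We do not settle Question \ref{q} in
general, even in dimension three. We settle it for symmetric blow-ups, in all
dimensions.

\begin{theorem}\label{Freg}
Let $X$ be a symmetric blow-up in characteristic zero. If one good reduction of $X$
is globally F-regular, then $X$ is of Fano type. In particular, $X$ is of globally
F-regular type if and only if it is of Fano type, if and only if $C$ is of finite
type.
\end{theorem}

The closest earlier results of this shape are due to Mukai \cite{Muk} and
Castravet and Tevelev \cite{CT}. They treat blow-ups of products of projective
spaces at general points, where the diagrams $T_{p,q,r}$ appear. Weyl groups acting
on blow-ups of $(\mathbb P^1)^d$ were constructed by Tsuda and Takenawa \cite{TT},
and cluster realizations of symmetrizable Weyl groups by Inoue, Ishibashi and Oya
\cite{IIO}. Each of our reflections is a composition of two mutations in the sense
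of \cite{ACGK} and \cite{GHK}. The descent in Subsection \ref{41} is modelled on
the classical reduction of the degree of a plane curve by quadratic transformations.

\section{Preliminaries}\label{prelim}

\subsection{Definitions of log Fano pairs}
A pair $(X,\Delta)$ consists of a normal projective variety and an effective
$\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. It is \emph{klt} (resp.
\emph{lc}) if every prime divisor on every normal birational model over $X$ has
positive (resp. nonnegative) log discrepancy. A klt pair with $-(K_X+\Delta)$ ample
is a \emph{klt Fano pair}, and then $X$ is \emph{of Fano type}. An lc pair with
$-(K_X+\Delta)$ nef and big is a \emph{weak lc Fano pair}.

\begin{lemma}\label{lc}
Let $Y'$ be a smooth projective toric variety with boundary $\partial Y'$, and let
$G$ be an effective divisor containing no torus orbit. Then
$(Y',\partial Y'+\frac1mG)$ is lc for some integer $m>0$.
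\end{lemma}

\begin{proof}
Take $m$ invertible in $k$ such that the restriction of $G$ to each orbit has
multiplicity at most $m$ at every point. In characteristic zero, the restriction
of $\frac1mG$ to each orbit is lc, and the assertion follows by repeated inversion
of adjunction \cite{Kaw}.

In characteristic $p$, take $q=p^e>1$ with $m\mid q-1$. At a closed point with
maximal ideal $\mathfrak m$, let $x_1\cdots x_s$ and $g$ be equations of
$\partial Y'$ and $G$. Modulo $(x_1,\dots,x_s)$, the element $g^{(q-1)/m}$ has
order at most $q-1$. Hence
$$(x_1\cdots x_s)^{q-1}g^{(q-1)/m}\notin\mathfrak m^{[q]}.$$
By Fedder's criterion the pair is sharply F-pure, so it is lc
(\cite[Theorem 3.3]{HW}; see also \cite[Section 4]{SS}).
\end{proof}

\subsection{Cartan matrices}\label{cartan}
We use two standard facts (see \cite[Chapters 3 and 4]{Kac}).
\begin{itemize}
\item[(C1)] If $J\subset\{1,\dots,r\}$ is an indecomposable component of $C$ which
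is not of finite type, then there is $\gamma\in\R^r$, positive on $J$ and zero
elsewhere, such that $\gamma\cdot\alpha_i\le0$ for all $i$.
\item[(C2)] Let $C$ be of finite type, let $\rho=(1,\dots,1)$, and let
$\sigma_{i_l}\cdots\sigma_{i_1}$ be a reduced expression of the longest element of
$W$. This element sends $\rho$ to $-\rho$, and the $i_s$-th coordinate of
$\sigma_{i_{s-1}}\cdots\sigma_{i_1}(\rho)$ is positive for every $s$.
\end{itemize}

\begin{example}\label{all}
Let $C$ be any generalized Cartan matrix of size $r$. Take $N=\Z^{r+2}$ and
$n_i=e_i$, and let $Q_i$ be the segment from $0$ to the primitive vector
$$m_i=-\sum_{j\le r,\,j\neq i}c_{ij}e_j^*+e_{r+1}^*+i\,e_{r+2}^*.$$
The pair $i\ne j$ satisfies (T) if $c_{ij}\neq0$, and (O) otherwise. This is a
symmetric datum with Cartan matrix $C$, and $h_i^\pm=z^{m_i}-t_i^\pm$ is a
parameter for all $t_i^\pm\in k^*$.
\end{example}

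\subsection{Geometry of symmetric blow-ups}
For $\xi\in N$ and a polytope $Q$, put $v_\xi(Q)=\min_Q\xi$. For $0\ne f\in k[M]$,
put $v_\xi(f)=v_\xi(\Newt f)$, where $\Newt f$ is the Newton polytope. This extends
to a valuation of $k(M)$. If $\xi$ generates a ray of the fan, then $v_\xi$ is the
order along the toric divisor $D_\xi$. Note that
\begin{equation}\label{cij}
c_{ij}=v_{n_j}(Q_i)+v_{-n_j}(Q_i)\qquad(i\ne j).
\end{equation}

Let $\pi\colon X=X(h)\to Y$ be the blow-up. Along $D_i^\pm$, the variety $Y$ is
locally a product $\mathbb A^1_x\times D_i^\pm$, and $Z_i^\pm$ is given by $x=g=0$
for a reduced function $g$ on $D_i^\pm$. The two charts of $X$ are $x=sg$ and
$g=sx$, so $X$ is normal and Gorenstein. The exceptional divisor $E_i^\pm$ over
$Z_i^\pm$ is a prime Cartier divisor. Let $E=\sum E_i^\pm$, and let $B$ be the
strict transform of $\partial Y$. Then $X\setminus T=\Supp(B+E)$, and
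$$K_X+B=\pi^*(K_Y+\partial Y)\sim0.$$

Let $\xi=\pm n_i$, and let $x$ be a monomial with $v_\xi(x)=1$. The local ring of
$Y$ at the generic point of $Z_i^\pm$ is the localization of
$k[\xi^\perp\cap M][x]$ at $(x,h_i^\pm)$, and $\ord_{E_i^\pm}$ is the order function
of its maximal ideal. Write $f=\sum_\ell f_\ell$, where $f_\ell$ collects the
monomials $z^u$ of $f$ with $\pair u{n_i}=\ell$. Then
\begin{equation}\label{ord}
\ord_{E_i^\pm}(f)=\min_\ell\big(\pm\ell+\ord_{h_i^\pm}(f_\ell)\big).
\end{equation}

For $b=(b_i^\pm)\in\Z^{2r}$, define
$$L(h,b)=\{f\in k[M]\mid\ord_{E_i^\pm}(f)\ge-b_i^\pm\text{ for all }i\text{ and both signs}\},$$
and put $\lambda(b)=(b_i^++b_i^-)_i\in\Z^r$. By (\ref{ord}), the two conditions
with index $i$ say that
\begin{equation}\label{cond}
f_\ell\,(h_i^+)^{b_i^++\ell}\in k[M]\quad\text{and}\quad
f_\ell\,(h_i^-)^{b_i^--\ell}\in k[M]\qquad\text{for all }\ell.
\end{equation}

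The group $\Cl(X)$ is generated by the components of $B+E$, subject to the
relations $\dv(z^u)$. Since $\ord_{E_i^\pm}(z^u)=\pm\pair u{n_i}$, the homomorphism
$\lambda\colon\Cl(X)\to\Z^r$ of the introduction is well defined. We have
\begin{equation}\label{Lam}
\lambda(K_X)=0\qquad\text{and}\qquad\Lambda(h)=\{\lambda(b)\mid L(h,b)\ne0\}.
\end{equation}

\section{Reflections}\label{refl_s}

In this section, we lift the reflection $\sigma_i$ to parameters and to Laurent
polynomials. Fix $i$, and define a new parameter $s_ih$ as follows.
\begin{itemize}
\item Put $(s_ih)_i^\pm=h_i^\mp$.
\item If the pair $i,j$ satisfies (O), put $(s_ih)_j^\pm=h_j^\pm$.
\item If the pair $i,j$ satisfies (T), fix a sign $\epsilon$, and let $u_0$ be the
vertex of $Q_i$ at which $\epsilon n_j$ is minimal. It is unique for both signs,
since $Q_i$ is centrally symmetric. Let $c\in k^*$ be the coefficient of $z^{u_0}$
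in $h_i^+$ divided by that in $h_i^-$. Put $(s_ih)_j^\epsilon=\tau(h_j^\epsilon)$,
where $\tau(z^u)=c^{\pair u{n_i}}z^u$.
\end{itemize}
The translation $\tau$ preserves irreducibility and Newton polytopes. Interchanging
$h_i^+$ and $h_i^-$ inverts $c$, so $s_i$ is an involution on the set of parameters.

\begin{lemma}\label{refl}
Let $0\ne f\in L(h,b)$ and $\lambda=\lambda(b)$. Assume that $\lambda_i\ge0$ or
that $h_i^+$ and $h_i^-$ are not proportional. Put
$$f'=\sum_\ell f_\ell\,(h_i^+)^{b_i^++\ell}(h_i^-)^{b_i^--\ell},$$
and define $b'$ by
$$b_i'^{\,\pm}=-b_i^\mp,\qquad
b_j'^{\,\pm}=b_j^\pm-\lambda_iv_{\pm n_j}(Q_i)\quad(j\ne i).$$
Then $0\ne f'\in L(s_ih,b')$ and $\lambda(b')=\sigma_i(\lambda)$. Moreover,
\begin{equation}\label{newt}
v_\xi(f')=v_\xi(f)+\lambda_iv_\xi(Q_i)\qquad\text{for all }\xi\in N.
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda_i\ge0$, then one of the two exponents in each summand is nonnegative.
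If $h_i^+$ and $h_i^-$ are not proportional, then they are coprime. In both cases,
(\ref{cond}) shows that each summand lies in $k[M]$.

The $\ell$-th summand is homogeneous of degree $\ell$ for $n_i$, so there is no
cancellation between summands. Since $h_i^+$ and $h_i^-$ have the same Newton
polytope, this gives $f'\ne0$ and (\ref{newt}). The two conditions (\ref{cond}) for
$(f',s_ih,b')$ are those for $(f,h,b)$ in the opposite order. The equality
$\lambda(b')=\sigma_i(\lambda)$ follows from (\ref{cij}).

It remains to check the conditions with index $j\ne i$. Put $g=h_i^+/h_i^-$, and
define $\mu(z^u)=z^ug^{\pair u{n_i}}$. Since $\mu(g)=g$, the map $\mu$ is an
automorphism of $k(M)$, whose inverse is defined by $g^{-1}$ in the same way. We have
$$f'=\mu(f)\,(h_i^+)^{b_i^+}(h_i^-)^{b_i^-}.$$
Fix a sign $\epsilon$, and let $\xi=\epsilon n_j$. Let $F$ and $F'$ be the divisors
$E_j^\epsilon$ on $X(h)$ and $X(s_ih)$, respectively. It suffices to show that
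\begin{equation}\label{need}
\ord_{F'}(\mu(f))=\ord_F(f)\qquad\text{and}\qquad
\ord_{F'}(h_i^\pm)=v_\xi(Q_i).
\end{equation}

Suppose that (T) holds. Let $R=k[\xi^\perp\cap M][x]$, where $x$ is a monomial with
$v_\xi(x)=1$. Let $\mathcal O$ and $\mathcal O'$ be the localizations of $R$ at
$(x,h_j^\epsilon)$ and $(x,\tau(h_j^\epsilon))$. Each $z^{-u_0}h_i^\pm$ lies in $R$
and is a nonzero constant modulo $x$. This gives the second equality in
(\ref{need}). It also shows that $g$ is a unit in both local rings, congruent to $c$
modulo $x$. Hence $\mu(R)\subset\mathcal O'$, and $\mu(a)\equiv\tau(a)$ modulo $x$
for every $a\in R$. Thus $\mu$ induces a local homomorphism
$\mathcal O\to\mathcal O'$. The same argument applies to $\mu^{-1}$, so this is an
isomorphism, and the first equality follows.

Suppose that (O) holds. Since $Q_i$ is not a translate of $Q_j$, the prime element
$h_j^\epsilon$ divides neither $h_i^+$ nor $h_i^-$. Both $h_i^\pm$ are homogeneous
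for $\xi$ of degree $v_\xi(Q_i)$. So $\mu$ is an automorphism of the ring
$k[M][1/(h_i^+h_i^-)]$ preserving the grading by $\xi$. It multiplies
$h_j^\epsilon$ by a unit, because $h_j^\epsilon$ is homogeneous for $n_i$. Both
equalities now follow from (\ref{ord}).
\end{proof}

In the case excluded from Lemma \ref{refl}, we remove a fixed component instead.

\begin{lemma}\label{fixed}
Let $0\ne f\in L(h,b)$ and $\lambda=\lambda(b)$. Assume that $\lambda_i<0$ and that
$h_i^+$ and $h_i^-$ are proportional. Then $f/h_i^+\in L(h,b'')$ for some $b''$
with $\lambda(b'')=\lambda+\alpha_i$.
\end{lemma}

\begin{proof}
For each $\ell$, one of the exponents in (\ref{cond}) is negative, so $h_i^+$
divides $f$. By (\ref{ord}), it has order $1$ along $E_i^+$ and $E_i^-$. As in the
proof of (\ref{need}), it has order $v_{\pm n_j}(Q_i)$ along $E_j^\pm$ for $j\ne i$.
Add these orders to $b$ to obtain $b''$, and use (\ref{cij}).
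\end{proof}

\section{KLT Fano pairs}\label{klt_s}

We prove Theorem \ref{main} by showing
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$.

\subsection{$(1)\Rightarrow(2)$}
Let $X=X(h)$, and assume that $C$ is of finite type.

\begin{claim}\label{cl}
There is a nonzero $f\in k[M]$ such that $v_\xi(f)<0$ for every $\xi\ne0$ and
$\ord_{E_i^\pm}(f)>0$ for every $i$ and both signs.
\end{claim}

Assuming the claim, put
$$\Delta_0=B+\epsilon\dv(f)$$
for a small rational number $\epsilon>0$. This divisor is effective, its support
contains $\Supp(B+E)$, and $K_X+\Delta_0\sim_\Q0$.

We check that $(X,\Delta_0)$ is klt. Take a smooth projective toric modification
$Y'\to Y$ whose fan refines the normal fan of $\Newt f$. On $Y'$, we have
$\dv(f)=G-P$, where $G\ge0$ contains no torus orbit, and $P\ge0$ has support
$\partial Y'$. The pair $(X,\Delta_0)$ has the same log discrepancies as
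$(Y',\partial Y'+\epsilon G-\epsilon P)$. With $m$ as in Lemma \ref{lc} and
$\theta=\epsilon m<1$, we have
$$\partial Y'+\epsilon G-\epsilon P
=\theta\Big(\partial Y'+\frac1mG\Big)
+(1-\theta)\Big(\partial Y'-\frac{\epsilon}{1-\theta}P\Big).$$
The first boundary on the right is lc. The second has simple normal crossing support
and coefficients less than $1$, so it is klt. Hence $(X,\Delta_0)$ is klt.

Let $H_Y$ be an effective ample divisor on $Y$ with support $\partial Y$. For a small
rational $\delta>0$, the divisor $H=\pi^*H_Y-\delta E$ is ample, effective, and
supported on $B+E$. For a small rational $\eta>0$, the divisor
$\Delta=\Delta_0-\eta H$ is effective, the pair $(X,\Delta)$ is klt, and
$-(K_X+\Delta)\sim_\Q\eta H$ is ample. This proves (2).

\begin{proof}[Proof of Claim \ref{cl}]
Take $i_1,\dots,i_l$ as in (C2), and put $h^{(0)}=s_{i_1}\cdots s_{i_l}h$. Choose
$f^{(0)}\in k[M]$ whose Newton polytope contains $0$ in its interior. Choose an
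integer $\beta>0$ such that $f^{(0)}\in L(h^{(0)},b^{(0)})$, where all entries of
$b^{(0)}$ are equal to $\beta$. Then $\lambda(b^{(0)})=2\beta\rho$.

Apply Lemma \ref{refl} with $i=i_1,\dots,i_l$ in turn. By (C2), the value $\kappa_s$
of $\lambda_i$ at the $s$-th step is a positive even integer, so the lemma applies
for every parameter. We obtain $0\neq f^{(l)}\in L(h,b)$ with
$\lambda(b)=-2\beta\rho$.

Let $q_i\in\frac12M$ be the center of $Q_i$, and put
$q=\sum_s\kappa_sq_{i_s}\in M$. By central symmetry,
$$v_{n_j}(Q_i)-v_{-n_j}(Q_i)=2\pair{q_i}{n_j}.$$
Hence the $s$-th step changes $b_j^+-b_j^-$ by $-2\kappa_s\pair{q_{i_s}}{n_j}$. This
also holds for $j=i_s$, where both quantities are zero. Therefore
$b_j^\pm=-\beta\mp\pair q{n_j}$, and $f=z^{-q}f^{(l)}$ has order at least $\beta$
along every $E_j^\pm$. Finally, (\ref{newt}) gives, for $\xi\ne0$,
$$v_\xi(f)=v_\xi(f^{(0)})+\sum_s\kappa_s\big(v_\xi(Q_{i_s})-\pair{q_{i_s}}\xi\big)
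\le v_\xi(f^{(0)})<0.$$
This proves the claim.
\end{proof}

\subsection{$(2)\Rightarrow(3)\Rightarrow(4)$}
The first implication holds by definition. For the second, write
$-K_X=-(K_X+\Delta)+\Delta$.

\subsection{$(4)\Rightarrow(1)$}\label{41}
Fix $\xi_0\in N$ which is nonconstant on every $Q_i$. For $0\neq f\in k[M]$, put
$$\deg f=-v_{\xi_0}(f)-v_{-\xi_0}(f)\in\Z_{\ge0}.$$
The point of the next proposition is that it holds for every parameter and in every
characteristic.

\begin{proposition}\label{ineq}
Let $\gamma\in\R_{\ge0}^r$ satisfy $\gamma\cdot\alpha_i\le0$ for all $i$. Then
$\gamma\cdot\lambda\ge0$ for every parameter $h$ and every $\lambda\in\Lambda(h)$.
\end{proposition}

\begin{proof}
Suppose not. Among all triples $(h,b,f)$ with $0\ne f\in L(h,b)$ and
$\gamma\cdot\lambda(b)<0$, choose one with $\deg f$ minimal. Some coordinate
$\lambda_i$ of $\lambda=\lambda(b)$ is negative.

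Apply Lemma \ref{fixed} if $h_i^+$ and $h_i^-$ are proportional, and Lemma
\ref{refl} otherwise. In both cases, we get a triple $(h',b',f')$ with
$0\ne f'\in L(h',b')$ and an integer $e>0$ such that
$$\lambda(b')=\lambda+e\alpha_i\qquad\text{and}\qquad\deg f'=\deg f-e\deg h_i^+.$$
Indeed, $e=1$ in the first case and $e=-\lambda_i$ in the second. Thus
$\gamma\cdot\lambda(b')\le\gamma\cdot\lambda<0$ and $\deg f'<\deg f$, a
contradiction.
\end{proof}

Now assume that $C$ is not of finite type. Take $J$ and $\gamma$ as in (C1), and let
$j\in J$. If $-K_X$ were big, then $-mK_X-E_j^+$ would be linearly equivalent to an
effective divisor for some $m>0$. By (\ref{Lam}),
$$\gamma\cdot\lambda(-mK_X-E_j^+)=-\gamma_j<0.$$
This contradicts Proposition \ref{ineq}, and Theorem \ref{main} is proved.

\section{Effective divisors and Cox rings}\label{cox_s}

We call $h$ \emph{generic} if $h_i'^{\,+}$ and $h_i'^{\,-}$ are non-proportional for
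every $i$ and every $h'$ obtained from $h$ by a finite, possibly empty, sequence of
the involutions $s_1,\dots,s_r$. The $s_i$ are automorphisms of the irreducible
variety of all tuples of Laurent polynomials with the prescribed Newton polytopes.
So the non-generic parameters lie in countably many proper closed subsets of it.

\begin{proof}[Proof of Theorem \ref{cox}]
By genericity, Lemma \ref{refl} applies at every step below. Taking $f=1$, we see
that $\Z_{\ge0}^r\subset\Lambda(h')$ for every $h'$. Applying the lemma repeatedly,
we get $W\cdot\Z_{\ge0}^r\subset\Lambda(h)$.

Conversely, let $0\ne f\in L(h,b)$. As long as some $\lambda_i$ is negative, apply
Lemma \ref{refl} with this $i$. Each step lowers $\deg f$, so we reach a vector
$\lambda^0\in\Z_{\ge0}^r$ in the $W$-orbit of $\lambda(b)$. This proves the first
assertion.

If $C$ is of finite type and $k$ has characteristic zero, then the Cox ring is
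finitely generated by Theorem \ref{main} and \cite[Corollary 1.3.2]{BCHM}. Note that
$X$ is $\Q$-factorial, because all components of $B+E$ are Cartier.

Suppose that $C$ is not of finite type, and take $J$ and $\gamma$ as in (C1). Let
$\Lambda_J\subset\Z^J$ be the projection of the monoid $\Lambda(h)$. The group $W$
acts on $\Z^J$ and preserves $\Lambda_J$. The number $\gamma\cdot\lambda$ does not
increase during the descent above. If the $J$-part of $\lambda(b)$ is nonzero, then
so is that of $\lambda^0$, and hence
$\gamma\cdot\lambda(b)\ge\gamma\cdot\lambda^0>0$. Thus $\gamma$ is positive on
$\Lambda_J\setminus\{0\}$.

If the Cox ring were finitely generated, then $\Lambda_J$ would be a finitely
generated monoid. Its irreducible elements would form a nonempty finite set permuted
by $W$, and their sum would be a nonzero fixed vector. However, $\sigma_j$ fixes a
vector only if its $j$-th coordinate is zero. This is a contradiction.
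\end{proof}

\begin{remark}
The monoid $\Lambda(h)$ does jump at special parameters. If $j\in J$ and
$h_j^+=h_j^-$, then $f=h_j^+$ shows that $-\alpha_j\in\Lambda(h)$. This vector is
not in the Tits cone, since $\gamma$ cannot be positive on both $-\alpha_j$ and
$\sigma_j(-\alpha_j)=\alpha_j$. So effective cones can grow under reduction modulo
$p$. Proposition \ref{ineq} says that they never grow enough to make $-K_X$ big.
\end{remark}

\section{A threefold with non-symmetrizable Cartan matrix}

In this section, $k=\mathbb C$. Take $N=\Z^3$, $n_i=e_i$ and $Q_i=[0,m_i]$, where
$$m_1=(0,1,1),\quad m_2=(1,0,1),\quad m_3=(2,1,0),\qquad
C=\begin{pmatrix}2&-1&-1\\-1&2&-1\\-2&-1&2\end{pmatrix}.$$
All pairs satisfy (T). Choose $Y$ so that each function $\xi\mapsto v_\xi(Q_i)$ is
linear on every cone. Then the six centers are smooth rational curves, and $X=X(h)$
is a smooth rational threefold. We take $h$ very general.

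\begin{remark}
Here $\lambda$ identifies $\Cl(X\setminus B)$ with $\Z^3$. By Theorem \ref{cox},
the effective classes of $X\setminus B$ are the lattice points of the Tits cone of
$C$. This is one of the non-quadratic cones of Kac and Vinberg \cite{KV}.
\end{remark}

Define
$$A_i=\pi^*\Big(-\sum_\xi v_\xi(Q_i)D_\xi\Big)-E_i^+-E_i^-,$$
where $\xi$ runs over the ray generators of the fan. Then $\lambda(A_i)=-\alpha_i$.
So the involution $\tilde\sigma_i(D)=D+\lambda_i(D)A_i$ of $\Cl(X)$ lifts $\sigma_i$.

\begin{lemma}\label{vol}
Each $\tilde\sigma_i$ preserves the volume function of $X$, and $A_1+A_2+A_3$ is big.
\end{lemma}

\begin{proof}
Identify the divisors supported on $B+E$ for all parameters, and let $D$ be such a
divisor. By Lemma \ref{refl}, including (\ref{newt}), the map $f\mapsto f'$ is a
linear injection
$$H^0(X(h),D)\to H^0(X(s_ih),\tilde\sigma_iD).$$
Since $h$ is very general, the dimension of the space of sections of each such divisor
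takes its generic value both at $h$ and at $s_ih$. Hence
$h^0(X,D)\le h^0(X,\tilde\sigma_iD)$. Equality holds because $\tilde\sigma_i$ is an
involution. This proves the first assertion.

Let $P=Q_1+Q_2+Q_3$, a parallelepiped of volume $3$. By (\ref{ord}), a section of
$m(A_1+A_2+A_3)$ is a Laurent polynomial supported in $mP$ with the following
property. For each $\xi=\pm n_i$ and each $0\le\ell<m$, its part of $\xi$-degree
$v_\xi(mP)+\ell$ is divisible by $(h_i^\pm)^{m-\ell}$. There are $3m^3+O(m^2)$
coefficients, and we bound the number of conditions.

Since $h_i^\pm$ is linear in $z^{m_i}$, this divisibility imposes at most $m-\ell$
conditions on each lattice line parallel to $m_i$. Let $\{i,j,j'\}=\{1,2,3\}$. These
lines correspond to lattice points in the image of $mP$ in $(M/\Z m_i)_\R$, a
parallelogram with sides $m\,m_j$ and $m\,m_{j'}$. Use coordinates
$(s,s')\in[0,m]^2$ along its sides, starting from the vertex where $\xi$ is minimal.
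The lattice points have density $3$, and $\ell=|c_{ji}|s+|c_{j'i}|s'$. So each $\xi$
imposes at most
$$3\iint_{s,s'\ge0}\max(0,\,m-|c_{ji}|s-|c_{j'i}|s')\,ds\,ds'+O(m^2)
=\frac{m^3}{2c_{ji}c_{j'i}}+O(m^2)$$
conditions. The sum over the six vectors $\xi$ is $(\frac12+1+1)m^3+O(m^2)$. Hence
$h^0(m(A_1+A_2+A_3))\ge\frac12m^3-O(m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $\psi=\tilde\sigma_3\tilde\sigma_2\tilde\sigma_1$, and let $V$ be the span of
$A_1,A_2,A_3$. Since $\det C=-3$, we have $N^1(X)_\R=\Cl(X)_\R=V\oplus\ker\lambda$.
The map $\psi$ is the identity on $\ker\lambda$. On $V$, it is conjugate to
$$\sigma_3\sigma_2\sigma_1=\begin{pmatrix}4&3&2\\1&0&1\\-2&-1&-1\end{pmatrix}.$$
The characteristic polynomial $x^3-3x^2-2x+1$ is irreducible over $\Q$, with roots
$$\mu_1=3.49\ldots,\qquad\mu_2=-0.83\ldots,\qquad\mu_3=0.34\ldots.$$

Put $H=(\psi-\mu_2)(A_1+A_2+A_3)$. It is big by Lemma \ref{vol}, since $\mu_2<0$. We
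can write $H=D+D'$ with $\psi D=\mu_1D$ and $\psi D'=\mu_3D'$. Both classes are
nonzero, because $\vol(\psi H)=\vol(H)>0$. Both are pseudo-effective, because
$$D=\lim_{n\to\infty}\mu_1^{-n}\psi^nH\qquad\text{and}\qquad
D'=\lim_{n\to\infty}\mu_3^n\psi^{-n}H.$$
It follows that $D+sD'$ is big for every $s>0$.

Let $A$ be ample. Since $\mu_3$ is a simple eigenvalue of strictly smallest modulus,
$\mu_3^n\psi^{-n}A$ converges to $aD'$ for some $a\in\R$. For small $\epsilon>0$, the
class $A-\epsilon H$ is big, so $(a-\epsilon)D'$ is pseudo-effective. Hence $a>0$.

For small $t>0$, choose $n$ such that $\theta=t(\mu_1/\mu_3)^n$ lies in
$[1,\mu_1/\mu_3]$. Applying $\psi^{-n}$, we get
$$\vol(D+tA)=\mu_1^{-3n}\vol\big(D+\theta\,\mu_3^n\psi^{-n}A\big).$$
By continuity of the volume, the last factor stays between two positive constants as
$t\to0$. Moreover, $\mu_1^{-3n}$ is comparable to $t^{3-\nu}$, where
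$$\nu=\frac{-3\log\mu_3}{\log\mu_1-\log\mu_3}=1.38\ldots.$$

By the Gelfond--Schneider theorem, $\log\mu_1/\log\mu_3$ is rational or
transcendental. Suppose that $\mu_1^e\mu_3^{e'}=1$ for positive integers $e,e'$. The
Galois group of the cubic contains the $3$-cycles, so also
$\mu_3^e\mu_2^{e'}=\mu_2^e\mu_1^{e'}=1$. These relations give three linear equations
in the $\log|\mu_i|$, with determinant $\pm(e^3+e'^3)\ne0$. Hence $|\mu_1|=1$, which
is false. Therefore $\nu$ is transcendental.
\end{proof}

\section{Symmetric blow-ups of globally F-regular type}

A normal projective variety $X$ over a perfect field of positive characteristic is
\emph{globally F-regular} if, for every effective divisor $D$, the map
$\mathcal O_X\to F^e_*\mathcal O_X(D)$ splits for some $e>0$. In characteristic zero,
$X$ is \emph{of globally F-regular type} if it has a model over a finitely generated
$\Z$-algebra whose closed fibers over a dense open set are globally F-regular. We use
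two theorems of Schwede and Smith \cite[Theorems 1.1 and 1.2]{SS}. A globally
F-regular variety is of Fano type, and a variety of Fano type in characteristic zero
is of globally F-regular type.

Let $X=X(h)$ be a symmetric blow-up in characteristic zero. Let $S\subset k$ be a
finitely generated $\Z$-algebra containing the coefficients of $h$. For a closed point
$s\in\Spec S$, let $h_s$ be the reduction of $h$, viewed over an algebraic closure of
the residue field. If $h_s$ is a parameter for the same datum, we call $X(h_s)$ a
\emph{good reduction} of $X$.

\begin{proof}[Proof of Theorem \ref{Freg}]
Suppose that a good reduction $X(h_s)$ is globally F-regular. Then it is of Fano type,
so $C$ is of finite type by Theorem \ref{main} in positive characteristic. By Theorem
\ref{main} in characteristic zero, $X$ is of Fano type.

Newton polytopes and geometric irreducibility are preserved over a dense open subset
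of $\Spec S$. After shrinking this subset, the centers are flat over it, and their
blow-up is a model of $X$ whose geometric closed fibers are the varieties $X(h_s)$. So
if $X$ is of globally F-regular type, then it has a globally F-regular good reduction,
and it is of Fano type. The converse is \cite[Theorem 1.2]{SS}, and the last
equivalence is Theorem \ref{main}.
\end{proof}

\begin{remark}
The proof uses only that the anticanonical divisor of one good reduction is big.
\end{remark}

\end{document}
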